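\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\paragraph{\sc Proof}}{\hspace*{\fill}$\square$\par\medskip}

\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\rk}{\mathop{\rm rank}\nolimits}
\newcommand{\crk}{\mathop{\rm corank}\nolimits}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bv}{{\bf v}}
\newcommand{\free}{\C\langle u,v\rangle}

\begin{document}

\begin{center}
{\LARGE Superpotential algebras beyond the conifold:

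\vspace{0.1in}

largeness and simple modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.15in}

{\small
\begin{center} {\sc abstract} \end{center}
{\leftskip=50pt \rightskip=50pt
\noindent Let $A$ be the algebra defined by a homogeneous superpotential of degree~$d$
in $m$ non-commuting variables, or more generally on a cyclic quiver with $m$-fold
arrows. Affine three-space and the conifold both satisfy $(m-1)(d-2)=2$. We prove that
if $(m-1)(d-2)\geq 3$, then for every superpotential the algebra $A$ is large: a Veronese
subalgebra maps onto a free algebra of rank two, or onto $2\times2$ matrices over it.
The bound is sharp. It follows that $A$ has simple modules of arbitrarily large
dimension~$n$ moving in families of dimension at least~$cn^2$, although the virtual
dimension is zero, and that its Donaldson--Thomas moduli spaces are never all compact.
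In particular, a 3-Calabi--Yau algebra generated over $\C$ in degree one either has
Gelfand--Kirillov dimension three or is large. Largeness is also proved for arbitrary
quivers with oriented cycles and sufficiently high arrow multiplicities, subject in one
degree to a polygon inequality.
\par}}

\section*{Introduction}

Non-commutative Donaldson--Thomas theory, introduced by Szendr\H oi~\cite{sz}, counts
framed cyclic modules over the algebra $A$ defined by a quiver with superpotential.
The moduli spaces $\M_{k,\bv}$ of such modules are critical loci, of virtual dimension
zero. Each is projective over an affine variety of semisimple $A$-modules. The simple
modules therefore decide whether the invariants are degrees of virtual classes on
compact spaces, or only weighted Euler characteristics. They also govern the product
expansions of the partition function~\cite{cmps, dm}.

In the geometric examples, simple modules are scarce. For the conifold algebra
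of~\cite{sz}, they are the two vertex modules and the smooth points of the conifold.
If the superpotential of $\C^3$ is replaced by a very general cubic, one obtains a
Sklyanin algebra, whose only finite-dimensional simple module is the trivial
one~\cite{atv2}. All its moduli spaces are then compact. What happens for a general
homogeneous superpotential of higher degree, or in more variables?

A count of dimensions suggests that the Sklyanin picture should persist. Rescaling the
arrows moves every non-nilpotent simple module in a curve, which already exceeds the
virtual dimension. We show that the opposite is true, without any genericity assumption.
Take a cyclic quiver with $m$-fold arrows, for instance the $m$-loop quiver or the
conifold quiver, and any superpotential of degree~$d$ with
\[ (m-1)(d-2)\geq 3. \]
Then for some $\ell$ and some $n\leq 2$, there is a surjection
\[ \bigoplus_{k\geq 0}A_{k\ell}\ \longrightarrow\ \Mat_n(\free) \]
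(Theorem~\ref{thm_main}). Consequently, up to a constant factor, $A$ has as many
parameters of simple modules as a free algebra (Theorem~\ref{thm_simple}). The types
$(m,d)=(3,3)$ and $(2,4)$, those of $\C^3$ and the conifold, are the last ones to escape
this conclusion.

The terminology comes from group theory, where a group is called large if a subgroup of
finite index maps onto a free group of rank two. Baumslag and Pride~\cite{bp} proved
that groups with two more generators than relations are large; see~\cite{bo} for an
analogue for restricted Lie algebras. Superpotential algebras have as many relations as
generators, so counting relations does not suffice. In this respect they resemble
fundamental groups of closed three-manifolds, and our theorem is a graded counterpart of
the largeness of hyperbolic three-manifold groups~\cite{agol}, with an unrelated and much
more elementary proof. Exponential growth of superpotential algebras in our range is
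known from Golod--Shafarevich type estimates~\cite{ish, ism}. Smoktunowicz~\cite{smok}
constructed free subalgebras, and quotients of linear growth, for graded algebras with
sufficiently sparse relations. We know of no earlier construction of free quotients, or
of large families of simple modules, for arbitrary homogeneous superpotentials.

The proof uses the determinantal hypersurface which, in the polynomial growth case, is
the elliptic curve of Artin, Tate and Van den Bergh~\cite{atv1}. In dimension three or
more, this hypersurface is forced to have singular points, generically of conifold type.
At such a point, a graded module with one-dimensional pieces can branch in both
directions. We join the two branches into closed circuits, which can be traversed in any
order. When the hypersurface is a K3 surface, it need not have singular points, and we
replace them by $2\times 2$ matrix solutions modelled on the fuzzy sphere~\cite{madore}.
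Our description of periodic modules by tensors is the one familiar from matrix product
states~\cite{fnw}.

Section~1 sets up the language and reduces largeness to a linear problem. Section~2
solves this problem, for equal multiplicities in
\textsection\ref{sec_bottle}--\textsection\ref{sec_k3} and for unequal ones
in~\textsection\ref{sec_unequal}. Section~3 draws the consequences for moduli spaces and
Calabi--Yau algebras, and describes what remains open.

\section{Superpotentials and free quotients}

\subsection{Large algebras}\label{sec_large}

Let $Q$ be a finite quiver, with vertex idempotents $f_i$. Paths are composed from left
to right, modules are right modules, and matrices act on row vectors. Let $W$ be a
superpotential of degree $d\geq 3$, that is, a linear combination (possibly zero) of
cycles of length~$d$ up to rotation. The algebra
\[ A=\C Q/\langle\partial_eW : e \mbox{ an arrow}\rangle \]
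is graded by path length. Write $A^{(\ell)}=\bigoplus_{k\geq0}A_{k\ell}$ for its Veronese
subalgebras. We call $A$ {\em large} if for some $\ell,n\geq 1$ there is a surjective
homomorphism $A^{(\ell)}\to\Mat_n(\free)$.

If $Q'\subset Q$ is a full subquiver, then the quotient of $A$ by the idempotents
outside~$Q'$ is the algebra defined by the restriction of $W$ to $Q'$. If this quotient
is large, then so is $A$. The full subquiver on the vertices of a shortest oriented cycle
is cyclic, since any further arrow would give a shorter cycle. So we concentrate on
cyclic quivers.

\subsection{Cyclic quivers and admissible tensors}\label{sec_adm}

Let $Q$ have vertex set $\Z/r$, with $m_j\geq 1$ arrows from $j-1$ to~$j$ and no others.
Assume that $r$ divides $d$. If all $m_j$ equal $m$, we write $Q=Q_{r,m}$.

\begin{example}\rm The quiver $Q_{1,m}$ has one vertex and $m$ loops. For $m=3$, the
superpotential $x_1x_2x_3-x_1x_3x_2$ gives $\C[x_1,x_2,x_3]$. The conifold quiver is
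$Q_{2,2}$, and its usual superpotential has degree four.
\end{example}

For $j\in\Z$, let $V_j$ be the dual of the span of the arrows from $j-1$ to $j$. Summing
over all rotations of the cycles of $W$ which start at the vertex~$0$ gives a multilinear
form
\[ w\colon V_1\times\cdots\times V_d\to\C. \]
Since $V_{j+d}=V_j$, we may rotate the arguments and regard $w$ as a form on any $d$
consecutive spaces. Thus there are contraction maps
\[ \omega\colon V_{j+1}\otimes\cdots\otimes V_{j+d-1}\to V_{j+d}^*=V_j^*, \]
whose components are the relations $\partial_eW$.

A {\em window} is a set of $d-1$ consecutive integers. Let $R$ be an algebra. A tensor
\[ T\in V_{p+1}\otimes\cdots\otimes V_q\otimes R \]
is {\em admissible} if it is killed by $\omega$ applied in each window contained in
$\{p+1,\ldots,q\}$. Equivalently, $T$ defines a linear map $f_pA_{q-p}\to R$. Let
$[T]\subset R$ denote the span of the coefficients of~$T$. Tensors on adjacent intervals
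are multiplied by concatenating the factors $V_j$ and multiplying in~$R$. Then
$[TT']=[T][T']$, where a product of subspaces means the span of all products. We
translate tensors by multiples of~$d$ without comment.

Suppose that $\ell$ is a multiple of $d$, and that
$\tau\in V_1\otimes\cdots\otimes V_\ell\otimes R$ has all its powers admissible. The
idempotent $f_0$ is central in $A^{(\ell)}$. Pairing $f_0A_{k\ell}$ with $\tau^k$
therefore defines an algebra homomorphism
\begin{equation}\label{eq_rho}
\rho_\tau\colon A^{(\ell)}\to f_0A^{(\ell)}\to R.
\end{equation}
The image of the part of positive degree is $[\tau]+[\tau]^2+\cdots$.

\subsection{States and bridges}\label{sec_bridge}

A {\em state} of rank $n$ is an admissible tensor
\[ \Pi\in V_1\otimes\cdots\otimes V_s\otimes\Mat_n(\C),\qquad s\in\{d-2,\,d-1\}. \]
For $s=d-2$, admissibility is vacuous. The state is {\em irreducible} if
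$[\Pi]X[\Pi]=\Mat_n(\C)$ for every nonzero matrix $X$. In rank one, this just says
$\Pi\neq0$. A {\em bridge} for $\Pi$ is a tensor
\[ \psi\in V_{s+1}\otimes\cdots\otimes V_{2d}\otimes\Mat_n(\C) \]
such that $\Pi\psi\Pi$ is admissible. Bridges form a vector space $\Psi(w,\Pi)$.

\begin{proposition}\label{prop_free}
Let $\Pi$ be an irreducible state of rank $n$, and $g=\dim\Psi(w,\Pi)$.
\begin{enumerate}
\item If $n=1$, then $A^{(2d)}$ maps onto the free algebra on $g$ generators.
\item If $g\geq 3$, then $A^{(8d)}$ maps onto $\Mat_{n'}(\free)$ for some $1\leq n'\leq n$.
\end{enumerate}
\end{proposition}
\begin{pf}
Consider a product $\Pi\psi_1\Pi\psi_2\cdots\Pi\psi_k\Pi$, where the $\psi_i$ are bridges.
Since $s\geq d-2$, no window meets two different bridges. Hence every window lies within
one of the factors $\Pi\psi_i\Pi$, and the product is admissible. By irreducibility,
$X[\Pi]=0$ implies $X=0$. So the product remains admissible when the last $\Pi$ is removed.

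For (1), choose a basis $\psi_1,\ldots,\psi_g$ of bridges, and let
$\tau=\sum_iu_i\,\Pi\psi_i$, with coefficients in $\C\langle u_1,\ldots,u_g\rangle$.
All powers of $\tau$ are admissible. The tensors $\Pi\psi_i$ are linearly independent, so
$[\tau]$ is the span of the $u_i$. Thus $\rho_\tau$ is surjective.

For (2), choose independent bridges $\psi_0,\psi_1,\psi_2$, and let
\[ \Pi'=\Pi\psi_0\Pi,\qquad \psi=\psi_0+u\psi_1+v\psi_2,\qquad \tau=\Pi'\psi\,\Pi'\psi_0. \]
The tensor $\tau$ has length $8d$ and coefficients in $R=\Mat_n(\free)$, and its powers
are admissible. Irreducibility gives $[\Pi']=\Mat_n(\C)$. By independence of the $\psi_i$,
the entries of the matrices in $[\psi]$ span $H=\C\oplus\C u\oplus\C v$. Hence
$[\Pi'\psi\Pi']=\Mat_n(\C)\otimes H$. The nonzero left ideal $\Mat_n(\C)[\psi_0]$ is
generated by an idempotent~$\epsilon$, of rank $n'$ say. Therefore
\[ [\tau]=\Mat_n(\C)\epsilon\otimes H, \]
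and the image of $\rho_\tau$ is $\C+R\epsilon$. On this subalgebra,
$x\mapsto\epsilon x\epsilon$ is a homomorphism onto
$\epsilon R\epsilon\cong\Mat_{n'}(\free)$.
\end{pf}

\section{The construction of bridges}

\subsection{Bottlenecks}\label{sec_bottle}

Until \textsection\ref{sec_unequal}, let $Q=Q_{r,m}$ with $m\geq 2$, and write
\[ e=d-2,\qquad N=(m-1)(d-2). \]
The form $w$ can be viewed as a linear map
$V_1\otimes\cdots\otimes V_e\to\Hom(V_0,V_{e+1}^*)$. Applying it to a state $\Pi$ of
length $e$ and rank $n$ gives a square matrix of size $mn$,
\[ \beta(\Pi)\colon V_0\otimes\C^n\to V_{e+1}^*\otimes\C^n. \]
A {\em bottleneck} of rank $n$ is a state $\Pi=X_1\cdots X_e$, with
$X_j\in V_j\otimes\Mat_n(\C)$, such that every $[X_j]$ contains an invertible matrix and
\[ \crk\beta(\Pi)\geq n+1. \]

\begin{lemma}\label{lem_thin}
If $N\geq 4$, then every superpotential has a bottleneck of rank one.
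\end{lemma}
\begin{pf}
Decomposable tensors form a closed irreducible cone of dimension $N+1$ in
$V_1\otimes\cdots\otimes V_e$. Square matrices of corank at least two form a closed
irreducible cone of codimension four. Since $\beta$ is linear, the decomposable $\Pi$ with
$\crk\beta(\Pi)\geq2$ form a variety of dimension at least $N-3\geq 1$ at the origin.
Any nonzero point of this variety is a bottleneck.
\end{pf}

\subsection{Counting bridges}\label{sec_count}

A {\em chain} on an interval $[p,q]$ consists of vector spaces $M_p,\ldots,M_q$ and
tensors $X_j\in V_j\otimes\Hom(M_{j-1},M_j)$, such that every product of $d-1$ consecutive
$X_j$ is killed by~$\omega$. This is just a graded $A$-module supported in degrees $[p,q]$,
with $M_j$ at the vertex~$j$.

Given a chain on $[0,j-1]$ with $j\geq d$, consider the maps
\begin{equation}\label{eq_cx}
M_{j-d}\stackrel{\alpha}\longrightarrow V_{j-d+1}\otimes M_{j-d+1}
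\stackrel{\beta}\longrightarrow V_j^*\otimes M_{j-1},
\end{equation}
where
\[ \alpha(z)=zX_{j-d+1},\qquad
\beta(x\otimes z)=\omega(x\otimes zX_{j-d+2}\cdots X_{j-1}). \]
The map $\beta$ is also defined for $j=d-1$. The relation on $X_{j-d+1}\cdots X_{j-1}$
says that $\beta\circ\alpha=0$. A further tensor $X_j$ is the same as a map
$\gamma\colon V_j^*\otimes M_{j-1}\to M_j$. The relation on $X_{j-d+2}\cdots X_j$ is
given by the same form $w$, now with its first argument left free, and so it says that
$\gamma\circ\beta=0$. Hence the chain can be extended, with $\gamma$ surjective, by taking
for $M_j$ any quotient of the cokernel of~$\beta$. For $j\geq d$, this cokernel has
dimension at least
\begin{equation}\label{eq_step}
m\dim M_{j-1}-m\dim M_{j-d+1}+\rk\alpha.
\end{equation}

\begin{proposition}\label{prop_count}
If $\Pi$ is a bottleneck of rank $n$, then
\[ \dim\Psi(w,\Pi)\geq g_n:=m^d-(N-1)n^2+2mn-2(m+n)(m+n-1). \]
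\end{proposition}
\begin{pf}
The factors of $\Pi$ define a chain $F$ on $[0,e]$ with all $F_j=\C^n$. We extend it
forwards to $[0,2d-2]$, with every new map $\gamma$ surjective.

By the corank condition, we can take $\dim F_{d-1}=n+1$. For $d\leq j\leq 2d-3$, the
map~$\alpha$ in~(\ref{eq_cx}) is given by one of $X_1,\ldots,X_e$, so it has rank~$n$,
and $\dim F_{j-d+1}=n$. By~(\ref{eq_step}) and induction, we can take
$\dim F_j=n+m^{j-d+1}$. For $j=2d-2$, the map $\alpha$ is given by $X_{d-1}\neq0$, and we
can take
\[ \dim F_{2d-2}=m(n+m^{d-2})-m(n+1)+1=m^{d-1}-m+1. \]
Thus the dimensions $c_k=\dim F_{d+k}$ are
\[ c_k=n+m^{k+1}\quad(0\leq k<e),\qquad c_e=n+m^{e+1}-(m+n-1). \]

Place a second copy of the original chain on $[2d,2d+e]$. Dualizing a chain and reversing
its indices gives a chain for the reversed form, and replaces the square matrix
$\beta(\Pi)$ by its transpose. So the same construction extends the second copy backwards
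to a chain $G$ on $[d,2d+e]$. Its tensors $Y_j$ define injective maps
$G_{j-1}\to V_j\otimes G_j$, and $\dim G_{d+k}=c_{e-k}$ for $0\leq k\leq e$.

The two chains overlap on $[d,2d-2]$. Let $h$ be a morphism between their restrictions,
that is, a family of maps $h_j\colon F_j\to G_j$ with $X_jh_j=h_{j-1}Y_j$. Put
\[ \psi_h=X_{d-1}X_d\,h_d\,Y_{d+1}\cdots Y_{2d}. \]
Then
\[ \Pi\psi_h\Pi=X_1\cdots X_j\,h_j\,Y_{j+1}\cdots Y_{2d+e}
\qquad\mbox{for every } d\leq j\leq 2d-2. \]
A window either ends at or before $2d-2$, or begins after $d$. Taking $j=2d-2$ in the
first case and $j=d$ in the second shows that its contraction vanishes. So $\psi_h$ is a
bridge.

If $\psi_h=0$, then $h_d=0$, by the surjectivity in $F$ and the injectivity in $G$. The
surjectivity in $F$ then gives $h_j=0$ for all $j$. Hence $h\mapsto\psi_h$ is injective.
Subtracting the number of equations on $h$ from the number of unknowns gives
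\[ \dim\Psi(w,\Pi)\geq\sum_{k=0}^ec_kc_{e-k}-m\sum_{k=0}^{e-1}c_kc_{e-1-k}. \]
If $c_e$ were $n+m^{e+1}$, the right hand side would telescope to
$n^2(e+1-me)+2mn+m^{e+2}$. The number $c_e$ occurs only in the two terms $c_0c_e$, so its
actual value lowers this by $2(m+n)(m+n-1)$. Finally $e+1-me=1-N$.
\end{pf}

In rank one,
\begin{equation}\label{eq_g1}
g_1=m^d-2m^2-N+1.
\end{equation}
This increases with $d$. It equals $22$ for $(m,d)=(2,5)$, $60$ for $(3,4)$, and
$(m-2)(m^2-1)$ for $d=3$. Thus $g_1\geq 22$ whenever $N\geq3$.

\subsection{The borderline case}\label{sec_k3}

Suppose now that $N=3$, so that $(m,d)$ is $(4,3)$ or $(2,5)$. Bottlenecks of rank one need
not exist, and we use rank two. In these two cases, $g_2=12$ and $g_2=8$ respectively.

We let $w$ vary in the space
\[ {\mathcal W}=(V_1\otimes\cdots\otimes V_d)^* \]
of all multilinear forms, with no condition of rotational symmetry. The notions of state,
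bridge and bottleneck depend only on $w$, and Proposition~\ref{prop_count} holds for all
$w\in{\mathcal W}$; this is the case $r=d$. So a statement proved throughout ${\mathcal W}$
applies for every $r$ dividing~$d$.

\begin{lemma}\label{lem_fuzzy}
Every $w$ in a nonempty Euclidean open subset of ${\mathcal W}$ has a bottleneck $\Pi$ of
rank two with $[\Pi]=\Mat_2(\C)$.
\end{lemma}
\begin{pf}
For $1\leq j\leq e$, choose a basis of $V_j$ with first vector $a_j$. There remain $N=3$
basis vectors altogether; call them $b_1,b_2,b_3$. Choose also bases of $V_0$ and
$V_{e+1}$, so that $w$ is an arbitrary linear map
$V_1\otimes\cdots\otimes V_e\to\Mat_m(\C)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli
matrices.

Define $w_0$ as follows. It sends $a_1\otimes\cdots\otimes a_e$ to the identity. It sends
the tensor obtained by substituting $b_i$ in its slot to the block matrix
$\diag(\sigma_i,0)$. It sends all other basis tensors to zero.

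For $y=(y_1,y_2,y_3)\in\Mat_2(\C)^3$, let
\[ X_j=a_j\otimes 1+\sum_{b_i\in V_j}b_i\otimes y_i,\qquad \Pi(y)=X_1\cdots X_e. \]
For the form $w_0$, the matrix $\beta(\Pi(y))$ is the direct sum of an identity matrix and
\[ D(y)=1+\sum_{i=1}^3\sigma_i\otimes y_i\ \in\ \Mat_2(\C)\otimes\Mat_2(\C). \]
The map $D$ is an isomorphism onto the affine space of $4\times4$ matrices whose partial
trace over the first factor is twice the identity. Take $y^0_i=\sigma_i^T$. In terms of
matrix units,
\[ D(y^0)=2\sum_{k,l}E_{kl}\otimes E_{kl}, \]
which has rank one. For $h\in\GL_2(\C)$, the rank one matrix $(1\otimes h)D(y^0)$ has
partial trace $2h$. So the partial trace, restricted to the manifold of rank one matrices,
is a submersion at $D(y^0)$. Equivalently, $D$ is transverse to this manifold at~$y^0$.

The normal space to a rank stratum is $\Hom(\ker,{\rm coker})$, which is unchanged by adding
an identity block. Hence for $w=w_0$, the map $y\mapsto\beta(\Pi(y))$ is transverse
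at~$y^0$ to the manifold of matrices of corank three. By the implicit function theorem,
for every $w$ near $w_0$ there is a point $y$ near $y^0$ with $\crk\beta(\Pi(y))=3$.
Each $[X_j]$ contains the identity, and $[\Pi(y)]$ contains the basis $1,y_1,y_2,y_3$ of
$\Mat_2(\C)$.
\end{pf}

\begin{lemma}\label{lem_irred}
Let $\Pi$ be a state of rank two such that $z[\Pi]=\C^2$ for every nonzero row vector~$z$.
Then $\Pi$ is irreducible.
\end{lemma}
\begin{pf}
For any two matrices $B,B'$, there is a $z\neq0$ with $zB$ and $zB'$ dependent. So
$\dim[\Pi]\geq3$. Suppose $[\Pi]=\{B:\Tr(BZ)=0\}$ is a hyperplane. Then $Z$ cannot have
rank one, since writing $Z$ as a column times a row $z$ would give $\dim z[\Pi]\leq1$.
Hence in all cases, $[\Pi]\supset{\mathfrak{sl}}_2\,Z^{-1}$ for some invertible~$Z$.

It remains to show that ${\mathfrak{sl}}_2\,Y\,{\mathfrak{sl}}_2=\Mat_2(\C)$ for $Y\neq0$.
Suppose $\Tr(aYbT)=0$ for all traceless $a,b$. Then $YbT$ is scalar for all traceless~$b$.
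For nilpotent $b$ it is singular, hence zero. Nilpotent matrices span ${\mathfrak{sl}}_2$,
and $z\,{\mathfrak{sl}}_2=\C^2$ for a nonzero row $z$ of~$Y$. Therefore $T=0$.
\end{pf}

\begin{proposition}\label{prop_k3}
Let $N=3$. Every $w\in{\mathcal W}$ has either a bottleneck of rank one, or an irreducible
state $\Pi$ of rank two with $\dim\Psi(w,\Pi)\geq3$.
\end{proposition}
\begin{pf}
Let ${\mathcal C}\subset V_1\otimes\cdots\otimes V_e\otimes\Mat_2(\C)$ be the Zariski
closure of the set of products $X_1\cdots X_e$. It is a cone, on which
$\Gamma=\SL_2\times\SL_2$ acts by left and right multiplication. The set
\[ {\mathcal I}=\{(w,\Pi)\in{\mathcal W}\times{\mathcal C}\ :\
\crk\beta(\Pi)\geq3,\ \ \dim\Psi(w,\Pi)\geq3\} \]
is closed, since both conditions are lower bounds on the kernels of linear maps depending
polynomially on $(w,\Pi)$. It is invariant under $\Gamma$ and under rescaling of~$\Pi$.

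Grade $\C[{\mathcal I}]^\Gamma$ by the degree in $\Pi$. Its Proj is projective over
${\mathcal W}$, so has Zariski closed image. This image consists of those $w$ for which
some $(w,\Pi)\in{\mathcal I}$ is semistable, meaning that $0$ is not in the closure of
$\Gamma\Pi$. The bottlenecks of Lemma~\ref{lem_fuzzy} lie in ${\mathcal I}$ by
Proposition~\ref{prop_count}. They are semistable, because they have an invertible
coefficient, whose determinant is a $\Gamma$-invariant. So the image contains a Euclidean
open set, and is all of~${\mathcal W}$.

Fix $w$, and a semistable $(w,\Pi)\in{\mathcal I}$. If $\Pi$ is irreducible, we are done.
Otherwise Lemma~\ref{lem_irred} shows that $\Pi$ becomes triangular after acting by
$\Gamma$. The closure of its orbit then contains its diagonal part $\diag(p,q)$, which is
again a semistable point of the fibre of ${\mathcal I}$ over~$w$. Semistability forces
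$p,q\neq0$.

For $1\leq j<e$, view an element of ${\mathcal C}$ as a matrix, by splitting its factors as
\[ (\C^2\otimes V_1\otimes\cdots\otimes V_j)\ \otimes\
(V_{j+1}\otimes\cdots\otimes V_e\otimes\C^2). \]
This matrix has rank at most two for a product $X_1\cdots X_e$, hence throughout
${\mathcal C}$. For $\diag(p,q)$, its rank is the sum of the corresponding ranks of $p$ and
$q$. Both of these therefore equal one for every $j$, so $p$ and $q$ are decomposable.
Since $\crk\beta(p)+\crk\beta(q)\geq3$, one of $p,q$ is a bottleneck of rank one.
\end{pf}

\begin{theorem}\label{thm_main}
Let $A$ be defined by any superpotential of degree $d$ on $Q_{r,m}$, where $r$ divides~$d$,
and let $N=(m-1)(d-2)$.
\begin{enumerate}
\item If $N\geq4$, then $A^{(2d)}$ maps onto the free algebra on $m^d-2m^2-N+1\geq22$
generators.
\item If $N=3$, then either the conclusion of $(1)$ holds, or $A^{(8d)}$ maps onto
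$\Mat_n(\free)$ with $n\in\{1,2\}$.
\end{enumerate}
In particular, $A$ is large whenever $N\geq3$. For every $(r,m,d)$ with $m\geq1$ and
$N\leq2$, there is a superpotential for which $A$ is not large.
\end{theorem}
\begin{pf}
A bottleneck of rank one is an irreducible state. Thus (1) follows from
Lemma~\ref{lem_thin}, Proposition~\ref{prop_count}, formula~(\ref{eq_g1}) and
Proposition~\ref{prop_free}(1). The same argument applies in the first alternative of
Proposition~\ref{prop_k3}. In the second alternative, use Proposition~\ref{prop_free}(2).
This proves~(2).

A large algebra contains a free subalgebra of rank two, obtained by lifting $u$ and $v$,
and so has exponential growth. If $N\leq2$, then $m=1$ or
$(m,d)\in\{(2,3),(3,3),(2,4)\}$. For $r=1$, take respectively
\[ W=x^d,\qquad x^3+y^3,\qquad xyz-xzy,\qquad (xy-yx)^2. \]
These define $\C[x]/(x^{d-1})$, $\C\langle x,y\rangle/(x^2,y^2)$, $\C[x,y,z]$ and the
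enveloping algebra of the Heisenberg Lie algebra, all of polynomial growth. For other $r$,
use the same form $w$, which gives each $f_iA$ the same Hilbert series as before.
\end{pf}

\subsection{Unequal multiplicities}\label{sec_unequal}

Return to a cyclic quiver with arbitrary multiplicities $m_j$, and let $\mu=\max_jm_j$.
We impose the polygon inequality
\begin{equation}\label{eq_polygon}
\sum_{j=1}^d(m_j-1)\geq2\mu-1.
\end{equation}
For a triangle with $a,b\leq c$ arrows and a cubic superpotential, this reads
$a+b\geq c+2$. It is the inequality which appears in the work of Denef and
Moore~\cite{denef} on scaling solutions for three-centred black holes.

\begin{theorem}\label{thm_unequal}
Suppose that all $m_j\geq12$ and that $(\ref{eq_polygon})$ holds. Then for every
superpotential of degree $d$, the algebra $A^{(2d)}$ maps onto the free algebra on seven
generators.
\end{theorem}
\begin{pf}
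We first choose a nonzero state $\Pi=a_1\otimes\cdots\otimes a_s$, relabelling the vertices
cyclically as needed.

In the first case, two consecutive multiplicities are maximal, say $m_{d-1}=m_d=\mu$. Take
$s=d-2$. The matrix $\beta(\Pi)\colon V_0\to V_{d-1}^*$ is square, and the cone of
decomposable tensors has dimension at least~$12$. As in Lemma~\ref{lem_thin}, we can choose
$\Pi$ with $\crk\beta(\Pi)\geq2$.

In the second case, we may assume $m_d=\mu>m_1,m_{d-1}$. Take $s=d-1$. Admissibility of
$\Pi$ imposes $\mu$ linear equations on a Segre variety, whose dimension is at least $\mu$
by~(\ref{eq_polygon}). So there is a solution.

Let $L_1\subset V_{s+1}$ and $L_2\subset L_1\otimes V_{s+2}$ be the spaces of tensors $x$
for which $\Pi x$ is admissible. Write $l=\dim L_1$ and $m=m_{s+2}$. Then
\[ l\geq2,\qquad \mu\leq l+m-1. \]
In the first case, this holds by the choice of $\Pi$ and because $m=\mu$. In the second,
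$L_1$ is cut out of $V_d$ by the equations $w(y,a_2,\ldots,a_{d-1},x)=0$ for $y\in V_1$.
The equation for $y=a_1$ is trivial, so $l\geq\mu-m_1+1\geq2$, and $m=m_1$.

Since $L_2$ is cut out by at most $\mu$ further equations,
$\dim L_2\geq lm-\mu\geq(l-1)(m-1)$. Also $(l-1)(m-1)\geq l+m-3\geq\mu-2$. Therefore
\begin{equation}\label{eq_est}
\dim L_2\geq11,\qquad \frac{\mu}{\dim L_2}\leq\frac{13}{11},\qquad
\frac{\dim L_1}{\dim L_2}\leq\frac{2}{m_{s+2}-1}.
\end{equation}
Define $R_1\subset V_{2d}$ and $R_2\subset V_{2d-1}\otimes R_1$ similarly, by admissibility
of $x\Pi$. By symmetry they satisfy the same bounds, with $m_{d-1}$ in place of $m_{s+2}$.

The bridges are the elements of
\[ \Omega=L_2\otimes V_{s+3}\otimes\cdots\otimes V_{2d-2}\otimes R_2 \]
which satisfy the equations from those windows that end after $s+2$ and begin before
$2d-1$. Each such window imposes at most $\mu\dim\Omega'$ equations, where $\Omega'$ is the
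tensor product of the factors it leaves uncovered. Here $L_2$ is replaced by $L_1$ if the
window begins at $s+2$, and $R_2$ by $R_1$ if it ends at $2d-1$. We bound these numbers as
fractions of $\dim\Omega$.

A window beginning at or before $s+1$ covers $L_2$ and the next $k\geq1$ factors $V_j$, with
a different $k$ for each window. By~(\ref{eq_est}), these windows contribute at most
\[ \frac{13}{11}\sum_{k\geq1}12^{-k}=\frac{13}{121}. \]
So do the windows ending at or after $2d$. In the first case, two windows remain, beginning
at $d$ and $d+1$. Each contributes at most $2\mu/(12(\mu-1))\leq2/11$. In the second case,
only the window beginning at $d+1$ remains. By (\ref{eq_polygon}) and~(\ref{eq_est}), it
contributes at most
\[ \frac{4\mu}{\prod_{j=1}^{d-1}(m_j-1)}\leq
\frac{4\sum_{j=1}^{d-1}(m_j-1)}{\prod_{j=1}^{d-1}(m_j-1)}\leq
\frac{4(d-1)}{11^{d-2}}\leq\frac8{11}. \]
In either case the total is at most $114/121$. As $\dim\Omega\geq121$, we get
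$\dim\Psi(w,\Pi)\geq7$, and Proposition~\ref{prop_free}(1) applies.
\end{pf}

\begin{corollary}\label{cor_general}
Let $Q$ be any finite quiver, and $W$ any superpotential of degree $d\geq3$. Then $A$ is
large in each of the following cases.
\begin{enumerate}
\item $Q$ has a full subquiver $Q_{r,m}$ with $(m-1)(d-2)\geq3$.
\item $Q$ has an oriented cycle, the number of arrows from any vertex to any vertex is zero
or at least $12$, and $d$ differs from the length $r$ of a shortest cycle.
\item $Q$ is as in $(2)$, $d=r$, and some shortest cycle satisfies $(\ref{eq_polygon})$.
\end{enumerate}
\end{corollary}
\begin{pf}
By \textsection\ref{sec_large}, we may pass to the cyclic subquiver. If $r$ does not divide
$d$, then the restricted superpotential vanishes, and the $r$-th Veronese subalgebra of the
path algebra has a free algebra of rank $m_1\cdots m_r\geq2$ as a direct factor. If $r$
divides $d$, apply Theorem~\ref{thm_main} or Theorem~\ref{thm_unequal}. When $d\geq2r$,
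the inequality~(\ref{eq_polygon}) is automatic, since $\mu-1$ occurs at least twice among
its $d\geq3$ positive summands.
\end{pf}

\section{Consequences and further questions}

\subsection{Simple modules and Donaldson--Thomas moduli spaces}

For a dimension vector $\bv$, of total dimension $|\bv|$, let ${\mathcal S}_\bv$ be the
variety of isomorphism classes of simple $A$-modules. It is open in the affine variety of
semisimple modules~\cite{king}. As in~\cite{sz}, let $\M_{k,\bv}$ be the moduli space of
modules of dimension vector~$\bv$ with a generator at the vertex~$k$.

\begin{theorem}\label{thm_simple}
Let $Q$ and $d$ be as in Corollary~\ref{cor_general}. There is a constant $c>0$ such that,
for every superpotential of degree $d$, there are infinitely many $\bv$ with
\[ \dim{\mathcal S}_\bv\geq c\,|\bv|^2. \]
For such a $\bv$, and any vertex $k$ in its support, $\M_{k,\bv}$ maps to an affine variety
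with image of dimension at least $c|\bv|^2$. In particular, it is not compact.
\end{theorem}
\begin{pf}
Let $B=A^{(\ell)}$ map onto $\Mat_n(\free)$. By the results above, we may take $n\leq2$ and
$\ell$ bounded in terms of $Q$ and $d$. Let $C$ be the number of paths of length less than
$\ell$. These paths generate $A$ as a left $B$-module. Moreover $B$ is a direct summand of
$A$ as a $B$-bimodule.

For $t\geq1$, the simple $t$-dimensional $\free$-modules form a variety of dimension
$t^2+1$. They give pairwise non-isomorphic simple $B$-modules $S$ of dimension $nt$. The
$A$-module $S\otimes_BA$ is nonzero, of dimension at most $Cnt$. If $T$ is a simple quotient
of it, then $\Hom_B(S,T)\neq0$, so $nt\leq\dim T\leq Cnt$.

Only finitely many dimension vectors lie in this range. The condition $\Hom_B(S,T)\neq0$ is
constructible in the pair $(S,T)$, and for given $T$ it holds for only finitely many $S$.
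Hence there is a $\bv$ with $t\leq|\bv|\leq2Ct$ and $\dim{\mathcal S}_\bv\geq t^2+1$. This
proves the first statement, with $c=(2C)^{-2}$.

A simple module is generated by any nonzero vector. So the image of the semisimplification
map on $\M_{k,\bv}$ contains ${\mathcal S}_\bv$, which proves the second statement.
\end{pf}

\begin{remark}\rm
Simple modules are stable for every choice of King stability parameter, so these families
cannot be removed by wall crossing. They are also invisible to localization with respect to
the torus which rescales the arrows, whose fixed points are nilpotent. On the conifold
quiver, they are present for every homogeneous superpotential of degree at least six.
\end{remark}

\subsection{An alternative for Calabi--Yau algebras}

Bocklandt~\cite{bocklandt} proved that a graded 3-Calabi--Yau algebra $A=\C Q/I$, with $Q$
connected, arrows in degree one and relations in degrees at least two, is defined by a
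homogeneous superpotential of some degree $d\geq3$. He also computed its Hilbert series. For
$Q=Q_{r,m}$, the series of each $f_iA$ is
\begin{equation}\label{eq_hilb}
\frac{1}{1-mt+mt^{d-1}-t^d}.
\end{equation}

\begin{corollary}\label{cor_cy}
Let $A$ be such an algebra on $Q_{r,m}$, for instance one with a single vertex. Then exactly
one of the following holds.
\begin{enumerate}
\item $(m,d)$ is $(3,3)$ or $(2,4)$, and $A$ has Gelfand--Kirillov dimension three.
\item $A$ is large, contains a free subalgebra of rank two, and has simple modules in
families as in Theorem~\ref{thm_simple}.
\end{enumerate}
\end{corollary}
\begin{pf}
If $m=1$ or $(m,d)=(2,3)$, then~(\ref{eq_hilb}) has a vanishing coefficient followed by a
nonzero one. This is impossible for a graded quotient of a path algebra. For $(3,3)$ and
$(2,4)$, the series is $(1-t)^{-3}$ and $(1-t)^{-2}(1-t^2)^{-1}$ respectively. In all other
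cases $N\geq3$, and Theorems~\ref{thm_main} and~\ref{thm_simple} apply.
\end{pf}

\subsection{The determinantal hypersurface}

This subsection explains the threshold geometrically, and is not used in the proofs. For
general $w\in{\mathcal W}$, the equation $\det\beta=0$ defines an anticanonical hypersurface
\[ E\subset\PP(V_1)\times\cdots\times\PP(V_{d-2}) \]
of dimension $N-1$. At a point where $\beta$ has corank one, a chain of one-dimensional
spaces extends by one step in each direction in a unique way, up to scale. For $N=2$, this
gives the elliptic curve and the automorphism of~\cite{atv1}.

Near a point of corank two, $E$ is cut out by a $2\times2$ determinant, and so has
transverse equation $x_1x_2-x_3x_4=0$. Thus bottlenecks of rank one are conifold points of
$E$. They become unavoidable once $E$ is a threefold. For $N=3$, $E$ is a K3 surface, which
acquires a node along a divisor in ${\mathcal W}$. The form $w_0$ of Lemma~\ref{lem_fuzzy}
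models the smoothing $y_1^2+y_2^2+y_3^2=1$ of such a node. The rank two bottleneck is the
spin $\frac12$ quantization of the vanishing sphere, and it survives when the node does not.

\subsection{Open cases}

The results above do not treat all quivers. It is natural to ask whether every graded
3-Calabi--Yau algebra of exponential growth is large. Our arguments leave this open for
general quivers with small arrow multiplicities, for cycles violating~(\ref{eq_polygon}),
and for gradings in which the arrows have different degrees. We have not tried to optimize
the constant $12$ in Theorem~\ref{thm_unequal}. Homogeneity is used throughout, and we make
no claim about inhomogeneous superpotentials. Finally, we have not computed the numerical
invariants of~\cite{sz} for any general superpotential with $N\geq3$. It would be
interesting to know how the families found here are reflected in their cohomological and
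K-theoretic refinements.

\begin{thebibliography}{99}

\bibitem{agol} I. Agol, {\em The virtual Haken conjecture}, with an appendix by I. Agol,
D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{atv1} M. Artin, J. Tate and M. Van den Bergh, {\em Some algebras associated to
automorphisms of elliptic curves}, in: The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{atv2} M. Artin, J. Tate and M. Van den Bergh, {\em Modules over regular algebras of
dimension 3}, Invent. Math. 106 (1991).

\bibitem{bo} Yu. Bahturin and A. Olshanskii, {\em Large restricted Lie algebras},
J. Algebra 310 (2007).

\bibitem{bp} B. Baumslag and S. J. Pride, {\em Groups with two more generators than
relators}, J. London Math. Soc. 17 (1978).

\bibitem{bocklandt} R. Bocklandt, {\em Graded Calabi Yau algebras of dimension 3},
J. Pure Appl. Algebra 212 (2008).

\bibitem{cmps} A. Cazzaniga, A. Morrison, B. Pym and B. Szendr\H oi, {\em Motivic
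Donaldson--Thomas invariants of some quantized threefolds}, J. Noncommut. Geom. 11 (2017).

\bibitem{dm} B. Davison and S. Meinhardt, {\em Cohomological Donaldson--Thomas theory of a
quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).

\bibitem{denef} F. Denef and G. Moore, {\em Split states, entropy enigmas, holes and halos},
J. High Energy Phys. (2011), arXiv:hep-th/0702146.

\bibitem{fnw} M. Fannes, B. Nachtergaele and R. F. Werner, {\em Finitely correlated states on
quantum spin chains}, Comm. Math. Phys. 144 (1992).

\bibitem{ish} N. Iyudu and S. Shkarin, {\em Potential algebras with few generators},
preprint, 2018.

\bibitem{ism} N. Iyudu and A. Smoktunowicz, {\em Golod--Shafarevich-type theorems and
potential algebras}, Int. Math. Res. Not. (2019).

\bibitem{king} A. King, {\em Moduli of representations of finite-dimensional algebras},
Quart. J. Math. 45 (1994).

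\bibitem{madore} J. Madore, {\em The fuzzy sphere}, Classical Quantum Gravity 9 (1992).

\bibitem{smok} A. Smoktunowicz, {\em Golod--Shafarevich algebras, free subalgebras and
Noetherian images}, Invent. Math. 197 (2014).

\bibitem{sz} B. Szendr\H oi, {\em Non-commutative Donaldson--Thomas invariants and the
conifold}, Geom. Topol. 12 (2008).

\end{thebibliography}

\end{document}
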